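# Moments and Individual Values of a Stochastic Sequence with Unbounded Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integer sequence in which each element is its predecessor plus a uniformly chosen earlier element. We prove that the moment of any real order $k$ is asymptotic to $A(k)n^{\theta(k)}e^{\beta(k)\sqrt n}$, with $\beta$ analytic and strictly convex. We then find, with vanishing relative error, the probability that the $n$th element equals a prescribed integer $m$, for every $m$ whose logarithm is of order $\sqrt n$. The arithmetic of $m$ plays no role. A large integer $m$ occurs in the sequence with probability asymptotic to $2\ln m/(\gamma^2m)$, where $\gamma=\beta'(0)$.

---

A deterministic recurrence is considered solved when each of its terms is known. For a random recurrence one usually settles for a growth rate, a few moments, and perhaps a limit law for the logarithm. Such statements cannot tell an integer from its neighbors. Here we resolve individual integers for a sequence that remembers its entire past.

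The random Fibonacci sequence $x_n=x_{n-1}\pm x_{n-2}$ reduces to a product of $2\times2$ matrices [1]. No reduction to matrices of fixed size is available for Ulam's sequence
$$x_n=x_{n-1}+x_{q_n},\qquad x_0=1,\tag{1}$$
where the $q_n$ are independent and uniform on $\{0,\dots,n-1\}$. Kac [2] showed that $\ln\langle x_n^k\rangle\simeq\beta_k\sqrt n$ for $k=1,2$, with $\beta_1=2$ and $\beta_2^2=2(5+\sqrt{17})$. Ben-Naim and Krapivsky [3], who call (1) model I, found numerically that the moments multiscale, that a typical sequence grows as $\exp(1.889\sqrt n)$, and that $\ln x_n$ is Gaussian. Integer moments were studied further in [4,5]. Bonner [6] proved that $\beta_k$ exists for every positive integer $k$. He also noted that finding $P_n(m)=P(x_n=m)$ amounts to counting star addition chains of length $n$ for $m$. The moment calculations use closed recursions, which are available only for positive integer $k$.

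We prove two results. The first concerns moments. *There are real-analytic functions $A>0$, $\theta$ and $\beta$ on $\mathbb R$ such that*
$$\langle x_n^k\rangle=A(k)\,n^{\theta(k)}e^{\beta(k)\sqrt n}\left[1+O(n^{-1/3})\right],\tag{2}$$
*locally uniformly in a complex neighborhood of the real axis. Moreover $\beta''>0$, and $\beta'$ maps $\mathbb R$ onto $(0,\infty)$.* In particular, multiscaling holds at all real orders, and $\gamma=\beta'(0)<\beta(1)=2$.

The second and main result concerns individual values. *Define $k$ by $\beta'(k)=\ln m/\sqrt n$. Then*
$$P_n(m)\simeq\frac{A(k)\,n^{\theta(k)-1/4}}{\sqrt{2\pi\beta''(k)}}\;\frac{e^{\beta(k)\sqrt n}}{m^{k+1}}\tag{3}$$
*as $n\to\infty$, uniformly over all integers $m$ with $\ln m/\sqrt n$ in a compact subset of $(0,\infty)$.* Here $\simeq$ means that the ratio tends to one. Multiplying (3) by $n!$ gives the number of star chains.

When $\ln m-\gamma\sqrt n=o(n^{1/3})$, expansion around $k=0$ gives the log-normal law of [3] at each single integer,
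$$P_n(m)\simeq\frac{1}{m\sqrt{2\pi\sigma^2\sqrt n}}\exp\left[-\frac{(\ln m-\gamma\sqrt n)^2}{2\sigma^2\sqrt n}\right],\qquad\sigma^2=\beta''(0).\tag{4}$$
We shall also deduce that
$$P(m\text{ occurs in the sequence})\simeq\frac{2\ln m}{\gamma^2\,m}.\tag{5}$$

Our route to (2) follows the transfer operator method for random matrices [7] and inhomogeneous chains [8], with a contraction argument like that of [9]. The dimension here grows with $n$, so we prove the required estimates directly. The passage to (3) uses Stone's smoothing argument [10] and a subadditivity idea of Halász [11], together with an equidistribution estimate that holds at all frequencies simultaneously.

We begin with bounds on the influence of the past. Throughout, $k$ lies in a compact interval. Constants $C,c>0$ may depend on this interval, but not on times or states, and $\asymp$ denotes equality up to such constants. A *state* at time $a\ge1$ is a nonzero vector $0\le x_0\le\dots\le x_a$. Any vector $u=(u_0,\dots,u_a)$ is continued by rule (1), always with the same $q_i$. Set
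$$\|u\|_a=|u_a|+a^{-1/2}\sum_{j<a}|u_j|,\qquad N_a=\|x\|_a,\qquad a^+=a+\lceil\sqrt a\rceil .$$
The normalized state is $\hat x_a=(x_0,\dots,x_a)/N_a$, and $\mathcal F_a$ is the history up to time $a$.

Let $Z(a,j)$ be the continuation of the state $\mathbf e=(0,\dots,0,1)$ at time $a$. For $j\ge a$ it counts the families of intervals $[q_i,i]\subset[a,j]$ with disjoint interiors, so it is nonincreasing in $a$. By linearity,
$$u_j=u_aZ(a,j)+\sum_{i\in S_a}u_{q_i}Z(i,j)\quad(j\geq a),\qquad S_a=\{i>a:q_i<a\}.\tag{6}$$
Let $\mathcal G_a$ be generated by $S_a$ and by the $q_i$ with $i>a$, $i\notin S_a$. It determines every $Z$ in (6). Given $\mathcal G_a$, the $q_i$ with $i\in S_a$ are independent and uniform on $\{0,\dots,a-1\}$.

For a state $x$ at time $a$ and a horizon $n\ge a^+$, let $Q^x$ be the probability law obtained by reweighting with $x_n^k$. Conditioned on $\mathcal F_b$, it is the law of the same kind started from $\hat x_b$. We write $Q$ for the true initial condition, and $\langle\cdot\rangle_x$ for unweighted averages started from $x$.

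We write $U\approx V$ if each real power of $U/V$ has uniformly bounded expectation. This relation is transitive, and it survives a change of measure with density $\approx1$. For example, $Z(a,b)\approx1$ under $P$ when $b-a=O(\sqrt a)$, because $\log_2Z$ is at most the number of intervals, a sum of independent indicators with bounded mean. Also, if $Y$ is a sum of independent variables with values in $[0,u]$, then
$$u+Y\approx u+\langle Y\rangle.\tag{7}$$
This follows from the Chernoff bounds $\langle e^{Y/(u+\langle Y\rangle)}\rangle\le e^{e-1}$ and $P(Y\le\langle Y\rangle/2)\le e^{-\langle Y\rangle/8u}$.

The basic estimate is
$$x_n\approx N_aZ(a,n)\quad\text{under }Q^{\mathbf e}.\tag{8}$$
To prove it, put $b=a^+$, work first under $P(\cdot\,|\mathcal G_b)$, and set
$$\Gamma=Z(b,n)+a^{-1/2}\sum_{S_b}Z(i,n),\qquad\Sigma=Z(a,n)+\sum_{S_a}Z(i,n).$$
By (6), $Z(a,n)$ is within a factor $Z(a,b)$ of $Z(b,n)+\sum_{S_b}1_{q_i\ge a}Z(i,n)$. Hence $Z(a,n)\approx\Gamma$ by (7). Furthermore,
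$$Z(b,n)\Big(1+\sum_{a<i\le b}1_{q_i<a}\Big)+\sum_{S_b}1_{q_i<a}Z(i,n)\le\Sigma\le(b-a+1)Z(a,n)+\sqrt a\,\Gamma .$$
Each indicator has mean at least $1/2$, so both sides are $\approx\sqrt a\,\Gamma$. Therefore $w=\Sigma/(\sqrt a\,Z(a,n))\approx1$. This remains true under $Q^{\mathbf e}$, whose conditional density is proportional to $(Z(a,n)/\Gamma)^k$.

Now take $N_a=1$ and $W_x=x_n/Z(a,n)$. Conditioning on $\mathcal G_a$ removes the weight, and (6) and (7) give
$$W_x\approx x_a+(1-x_a)(w-a^{-1/2}).$$
Since $(1-x_a)a^{-1/2}\le x_a$, the right side is within a factor two of $x_a+(1-x_a)w\approx1$. This proves (8).

It follows that
$$\langle x_n^k\rangle_x\asymp N_a^k\langle Z(a,n)^k\rangle,\qquad dQ^x/dQ^{\mathbf e}\approx1.\tag{9}$$
If $b-a=O(\sqrt a)$, then $N_a\sqrt{a/b}\le N_b\le N_a+Cx_b$. Thus (8) with $k=0$ gives $N_b\approx N_a$, and also $x_b\approx N_a$ when $b\ge a^+$. The density of $Q^x$ relative to $P$ on $\mathcal F_b$ is then $\approx1$, by (9), or directly if $n<b^+$. Iterating, for any $a\le b\le n$ and $E\in\mathcal F_b$, with $\ell=\sqrt b-\sqrt a$,
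$$Q^x[(N_b/N_a)^p]\le C_pe^{C_p\ell},\qquad Q^x(E)^2\le Ce^{C\ell}P(E),\qquad P(E)^2\le Ce^{C\ell}Q^x(E).\tag{10}$$

From now on, arbitrary starting states are taken at times $a\ge a_0$, a large constant. For any vector $v\ge0$ we have
$$Q^x[v_n/x_n]\asymp\|v\|_a/N_a.\tag{11}$$
Indeed, take $N_a=1$. Deleting the $i$th term of (6) changes $W_x$ by at most a factor two, and makes it independent of $q_i$ given $\mathcal G_a$. The left side of (11) is therefore comparable to
$$v_aQ^{\mathbf e}[W_x^{k-1}]+(\|v\|_a-v_a)\,Q^{\mathbf e}[W_x^{k-1}(w-a^{-1/2})],$$
and both expectations are $\asymp1$.

The sequence forgets its past through short bursts of growth. *Given $\eta>0$, there is $\delta>0$ with the following property. Let $\omega$ be any sufficiently large integer, let $a$ be large, and put $a^*=a^++2\lceil\delta\sqrt a\rceil$. Let $x$ be a normalized state and $u$ a vector at time $a$. There is an event $G\in\mathcal F_{a^+}$, not depending on $\omega$, with $P(G)\ge1/2$, on which*
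$$Z(a^+,a^*)=\omega,\quad\ \omega x_{a^+}\le x_{a^*}\le N_{a^*}\le(1+\eta)\omega x_{a^+},\quad\ \inf_\mu\|u-\mu x\|_{a^*}\le\eta\|u\|_aN_{a^*}\tag{12}$$
*has conditional probability at least $p(\eta,\omega)>0$.* By (10), these probabilities are bounded below under $Q^x$ as well.

To see this, let $v$ be the continuation of $(|u_0|,\dots,|u_a|)$. By (6), $\langle\|v\|_{a^+}\rangle\le C\|u\|_a$. We may therefore take
$$G=\{N_{a^+}\le Rx_{a^+},\ \|v\|_{a^+}\le Rx_{a^+}\|u\|_a\}$$
with an absolute constant $R$. Require that exactly $\omega-1$ indices $i$ in the second half of $(a^+,a^*]$ have $q_i$ in the first half, and that all other indices in this window have $q_i<a^+$. The probability of this tends to $e^{-2\delta^2}\delta^{2\omega-2}/(\omega-1)!$. The $\omega-1$ intervals overlap, so $Z(a^+,a^*)=\omega$.

By Markov's inequality, the remaining draws obey $\sum x_{q_i}\le12\delta N_{a^+}$ and $\sum v_{q_i}\le12\delta\|v\|_{a^+}$ with conditional probability at least $1/2$. Then (6) gives $x_{a^*}=\omega x_{a^+}[1+O(\delta)]$ and $v_{a^*}=O(x_{a^*}\|u\|_a)$. The coordinates before $a^*$ contribute $O(\delta+1/\omega)x_{a^*}$ to $N_{a^*}$, and $O(\delta+1/\omega)x_{a^*}\|u\|_a$ to $\|v\|_{a^*}$. Choosing $\mu=u_{a^*}/x_{a^*}$ cancels the last coordinate and proves (12).

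Now let $x,y$ be normalized states at time $a$, and put $d=\|x-y\|_a$. For $b^+\le n$ we claim that
$$Q^x\big[\|x-y\|_b/N_b\big]\le Cd,\qquad Q^x\big[\|\hat x_b-\hat y_b\|_b^{1/4}\big]\le\rho\,d^{1/4},\qquad\rho=Ce^{-c(\sqrt b-\sqrt a)}.\tag{13}$$
Define $|u|_b=Q^x[v_n/x_n\,|\,\mathcal F_b]$, where $v$ continues $(|u_0|,\dots,|u_b|)$. By the triangle inequality this is a supermartingale in $b$. By (11) it is comparable to $\|u\|_b/N_b$, which gives the first bound.

The quantity $D_b=\inf_\mu|y-\mu x|_b$ is also a supermartingale. By (12) it halves between $b$ and $b^*$ with conditional probability bounded below. Since $\sqrt r\le(1+r)/2-c\,1_{r\le1/2}$, we obtain
$$Q^x[\sqrt{D_b}\,]\le Ce^{-c(\sqrt b-\sqrt a)}\sqrt d .$$
Next, $\|\hat x_b-\hat y_b\|_b\le CD_bN_b/\|y\|_b$. By (11) and Jensen's inequality, $N_b/\|y\|_b\le CQ^x[x_n/y_n|\mathcal F_b]$, and this has bounded mean by (8). The Cauchy–Schwarz inequality completes the proof of (13).

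The measures $Q^x$ and $Q^y$ are also close. Equation (6) gives $Q^{\mathbf e}|W_x-W_y|\le Cd$. As $W_x\approx W_y\approx1$, their densities differ by at most $Cd^{1/4}$ in $L^2(Q^{\mathbf e})$, and their total variation distance is at most $1-c$.

For a function $f$ of normalized states, let $[f]$ be its Hölder constant of exponent $1/4$, and use the norm $\sup|f|+[f]$. Define
$$\mathcal L^z_{a,b}f(x)=Q^x[N_b^zf(\hat x_b)].$$
These operators compose along consecutive time intervals. Changing first the state and then the measure, the preceding bounds give, for real $\tau$,
$$\begin{gathered}[\mathcal L^0f]\le C\operatorname{osc}f+\rho[f],\qquad\operatorname{osc}\mathcal L^0f\le(1-c)\operatorname{osc}f+2\rho[f],\\ [\mathcal L^{\mathrm i\tau}f]\le C(1+|\tau|)\sup|f|+\rho[f].\end{gathered}\tag{14}$$
For small $\lambda$, the operator $\mathcal L^0$ over a long interval thus contracts the seminorm $\operatorname{osc}f+\lambda[f]$, which is equivalent to $[f]$. By iteration, for any $\eta>0$ there is $\ell$ such that $[\mathcal L^0_{a,b}f]\le\eta[f]$ whenever $\sqrt b-\sqrt a\ge\ell$.

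If also $\sqrt b-\sqrt a\le3\ell$, then (10), (13) and the bound on densities show that $\mathcal L^z$ is bounded for $|z|\le1$. Cauchy's estimate gives $\|\mathcal L^z-\mathcal L^0\|\le C_\ell|z|$.

We can now show that the growth of the moments is determined locally in time. *Let $K=k+z$ with $|z|$ small, and let $x$ be a normalized state at time $a$. If $\sqrt n-\sqrt a$ is large and $n\le n'\le(\sqrt n+1)^2$, then*
$$\frac{\langle x_{n'}^K\rangle_x}{\langle x_n^K\rangle_x}=\frac{\langle x_{n'}^K\rangle}{\langle x_n^K\rangle}\left[1+O\big(e^{-c(\sqrt n-\sqrt a)}\big)\right],\qquad\big|\ln Q^x[x_n^z]\big|\le C|z|(\sqrt n-\sqrt a),\tag{15}$$
*and none of these averages vanishes.*

Choose $b$ with $1\le\sqrt n-\sqrt b\le2$. Divide $[a,b]$ into pieces whose lengths on the square-root scale lie in $[\ell,3\ell]$. After division by $\langle x_n^k\rangle_x$, the two averages on the left of (15) result from applying the operators of these pieces to the functions
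$$g(y)=\langle x_n^K\rangle_y/\langle x_n^k\rangle_y,\qquad g'(y)=\langle x_{n'}^K\rangle_y/\langle x_n^k\rangle_y$$
of the state $y$ at time $b$. These are analytic in $z$, with norms bounded independently of $\ell$. At $z=0$ we have $g=1$ and $g'\asymp1$.

Take $\eta$ small and $C_\ell|z|\le\eta$. On the set $B=\{f:f(\mathbf e)=1,\ [f]\le1/4\}$ we have $|f-1|\le1/2$, so $|\mathcal L^zf(\mathbf e)|\ge1/4$. For $f,\tilde f\in B$ we also have $[\mathcal L^zf]\le C\eta$ and $[\mathcal L^z(f-\tilde f)]\le C\eta[f-\tilde f]$. Hence the map $f\mapsto\mathcal L^zf/\mathcal L^zf(\mathbf e)$ preserves $B$ and at least halves distances there. It sends both $g$ and $g'$ into $B$ in one step.

The $s$th normalizing factors of the two orbits therefore have ratio $1+O(2^{-s})$. Consequently the left side of (15) is independent of the starting state, up to the stated error. It is also unchanged, to this accuracy, by an earlier start, as one sees from two divisions that agree over the second half of $[\sqrt a,\sqrt b]$.

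The true initial condition is a finite mixture of states at time $a_0$. For small $z$ its terms lie in a sector of opening $\pi/2$, so they do not cancel. This proves the first part of (15). Along the orbit of $g$, induction gives Hölder constants $O(|z|)$ and normalizing factors $1+O(|z|)$, which proves the second.

It remains to evaluate the local growth. In a window $[a,a+L]$, index $i$ chooses a given site of the window with probability $1/i$, and chooses an earlier site with probability $a/i$. A configuration of $l$ internal intervals thus has probability proportional to $a^{-l}$. Since $Z$ depends only on the order pattern of the endpoints,
$$\langle Z(a,a+L)^K\rangle=\frac{\Xi_K}{\Xi_0},\qquad\Xi_K(a,L)=\sum_{l,d}c_{l,d}(K)\,a^{-l}\binom{L+1}{d}.\tag{16}$$
Here $c_{l,d}(K)$ is the sum of $Z^K$ over patterns of $l$ intervals with $d$ distinct endpoints and distinct right ends. Coincident endpoints can be separated without changing $Z$, by placing the right end first. Hence
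$$|c_{l,d}(K)|\le(2l)^{2l-d}c_{l,2l}(\operatorname{Re}K).$$

Take $a=j^2$ and $L=2jr+r^2$, with an integer $r$ of order $\ln j$. The terms with $l>r^3$ total at most $\sum_{l>r^3}(Cr^2)^l/l!\le e^{-r^3}$, whereas $\Xi_{\operatorname{Re}K}\ge1$. Among the others, those with $d\le2l-2$ contribute $O(r^Cj^{-2})\Xi_{\operatorname{Re}K}$. Expanding the binomials with $d=2l$ and $d=2l-1$ gives
$$\Xi_K=G_0+G_1/j+O(r^Cj^{-2})\,\Xi_{\operatorname{Re}K},\qquad|G_1|\le r^C\,\Xi_{\operatorname{Re}K},$$
where $G_0$ and $G_1$ depend only on $r$ and, analytically, on $K$.

For $2^s\le J\le2^{s+2}$ choose $r=\lceil Hs\rceil$ and $j=J-r$. Fix $H$ so large that the error in (15) is $O(J^{-2})$ whenever $\sqrt n-\sqrt a\ge r/2$. Then shrink the disc of values of $z$ until the second part of (15) gives $|\Xi_K|\ge j^{-1/50}\Xi_{\operatorname{Re}K}$. We take logarithms that are real at $z=0$. Applying the expansion with $r$ and $r+1$, we obtain
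$$\ln\frac{\langle x_{(J+1)^2}^K\rangle}{\langle x_{J^2}^K\rangle}=\alpha_s+\frac{\alpha_s'}{J}+O(J^{-7/4}).\tag{17}$$

The formulas for $s$ and $s+1$ both hold at $J=2^{s+1}$ and at $J=2^{s+2}$. Therefore $\alpha_{s+1}-\alpha_s=O(2^{-7s/4})$ and $\alpha'_{s+1}-\alpha'_s=O(2^{-3s/4})$. The coefficients converge to analytic limits $\beta(K)$ and $2\theta(K)$, which may replace them in (17). Summation proves (2) along perfect squares.

For other $n$, let $\phi(p)=\ln(\langle x^K_{J^2+p}\rangle/\langle x^K_{J^2}\rangle)$ for $0\le p\le\bar p=2J+1$. Shifting a window by $p$ only replaces $a$ by $a+p$ in (16). This changes $\ln\Xi_K$ by $O(J^{-3/4})$, so (15) gives
$$\phi(p+p')=\phi(p)+\phi(p')+O(J^{-3/4}).$$
The function $\phi(p)-p\phi(\bar p)/\bar p$ obeys the same relation and vanishes at both ends. Consider its point of largest modulus, replace $p$ by $\bar p-p$ if $p>\bar p/2$, and double it. This shows that the function is $O(J^{-3/4})$. Hence $\phi(p)=\beta(K)(\sqrt{J^2+p}-J)+O(J^{-3/4})$, and (2) holds for all $n$. The functions obtained on overlapping discs agree, by uniqueness of the asymptotics.

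We next determine the shape of $\beta$, which is convex and nondecreasing. We have $x_{J^2}\ge\prod_{t<J}Z(t^2,(t+1)^2)$. The factors are independent, and by (12) each late factor is at least $\omega$ with probability bounded below. Thus $\beta(k)\ge k\ln\omega-C_\omega$ for $k>0$, and $\beta'(+\infty)=\infty$.

For the other end, impose $q_i\le i-L\sqrt i$ for all $4L^2<i\le n$. This has probability at least $e^{-4L\sqrt n}$. The conditional means satisfy
$$\bar x_i\le\bar x_{i-1}+\frac2i\sum_{j\le i-L\sqrt i}\bar x_j .$$
Induction gives $\bar x_i\le C_Le^{\epsilon\sqrt i}$ once $e^{-\epsilon L/2}\le c\epsilon^2$. By Jensen's inequality, $\beta(k)\ge k\epsilon-4L$ for $k<0$. Hence $\beta'(-\infty)=0$.

In particular $\beta$ is not affine. If $\beta''(k)=0$, let $r\ge3$ be the order of the next nonzero derivative. By (2), the characteristic function of $(\ln x_n-\beta'(k)\sqrt n)/n^{1/2r}$ under $Q$ would tend to $\exp[\beta^{(r)}(k)(\mathrm i\tau)^r/r!]$. A characteristic function of the form $1+o(\tau^2)$ is constant, so this is impossible. This completes the proof of the first result.

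We now turn to the distribution, starting with short intervals. For $\tau$ in a compact set not containing zero,
$$|Q[x_n^{\mathrm i\tau}]|\le Ce^{-c\sqrt n}.\tag{18}$$
It suffices to prove this near a fixed $\tau\ne0$. Choose $\eta$ small, and then large $\omega,\omega'$ with $|\omega^{\mathrm i\tau}+\omega'^{\,\mathrm i\tau}|<1/4$. For a long interval $[a,b]$, put $f^*=\mathcal L^{\mathrm i\tau}_{a^*,b}f$ and $\Phi=\sup|f|+\rho[f]$. By (14), on the event (12) we have
$$N_{a^*}^{\mathrm i\tau}f^*(\hat x_{a^*})=(\omega x_{a^+})^{\mathrm i\tau}f^*(\mathbf e)+O(\eta^{1/4}\Phi).$$
The bursts of sizes $\omega$ and $\omega'$ are disjoint events, and equal portions of their contributions nearly cancel. Therefore $\sup|\mathcal L^{\mathrm i\tau}_{a,b}f|\le(1-c)\Phi$, with $c$ independent of $b$. Together with (14), this makes $\mathcal L^{\mathrm i\tau}$ a strict contraction of $\sup|f|+\lambda[f]$, for small $\lambda$ and long intervals. Iteration gives (18).

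For small $\tau$, (2) gives $|Q[x_n^{\mathrm i\tau}]|\le Ce^{-c\tau^2\sqrt n}$, with a Gaussian limit on the scale $\tau\sim n^{-1/4}$. Following [10], sandwich the indicator of an interval between integrable functions with compactly supported Fourier transforms, and apply Fourier inversion. For fixed $\delta>0$ and $\ln m=\beta'(k)\sqrt n$, this yields
$$Q\big(m\le x_n\le(1+\delta)m\big)\simeq\frac{\ln(1+\delta)}{\sqrt{2\pi\beta''(k)\sqrt n}}.\tag{19}$$

The bound for small $\tau$ also holds from any state at a time $a\le2n/3$, by telescoping (15) from $3n/4$ to $n$. Esseen's concentration inequality then gives the first of the bounds
$$Q^x(s\le\ln x_n\le s+1)\le Cn^{-1/4},\qquad Q(s\le\ln N_b\le s+1\,|\,\mathcal F_{\lfloor n/2\rfloor})\le Cn^{-1/4}.\tag{20}$$
The second holds for $b\ge0.8n$ with $b^+\le n$. It follows from the first with horizon $b^+$, because $x_{b^+}\approx N_b$ and, by (9), changing the horizon changes the law on $\mathcal F_b$ by a bounded factor.

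To pass from intervals to single integers, we must exclude resonances. For real $\xi$ define
$$F_j(\xi)=\sum_{l<j}(1-\cos2\pi\xi x_l),\qquad F_j^s(\xi)=2^{-s}\sum_{p=1}^{2^s}F_j(p\xi).\tag{21}$$
The square roots of these functions are subadditive in $\xi$.

Suppose that $\xi x_l$ is at distance $\alpha$ from the integers. Then $l$ contributes at least $\frac12\min(1,4^s\alpha^2)$ to $F^s(\xi)$. To check this, use $1-\cos2\pi p\alpha\ge8p^2\alpha^2$ if $2^s\alpha\le1/2$, and sum the cosines otherwise. Its contribution to $F(p\xi)$, for $p\le2^s$, is at most $20\min(1,4^s\alpha^2)$. In particular,
$$F_j^s(\xi)\le20\cdot4^s\,\xi^2\sqrt j\,N_j^2.\tag{22}$$

The key fact is that a little equidistribution amplifies itself. *Given $\Lambda\ge1$, there are $M,\delta_0,L_0>0$ such that, for integers $L_0\le L\le t$ and any history up to $t^2$, the following has conditional $P$-probability at least $1-e^{-\Lambda L}$. For all $\xi$ with $|\xi|N_{t^2}\le e^{\Lambda L}$,*
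$$\max_{0\le s\le\delta_0L}F^s_{t^2}(\xi)\ge Mt\quad\Longrightarrow\quad F_{(t+L)^2}(\xi)\ge Lt/8.\tag{23}$$

First consider one block $[i^2,(i+1)^2)$ with $t\le i<2t$. Let $\zeta$ be an $\mathcal F_{i^2}$-measurable frequency with $F_{i^2}(\zeta)\ge Mt/2$, and put $u_l=e^{2\pi\mathrm i\zeta x_l}$. For $j$ in the block, the average $\varphi=j^{-1}\sum_{l<j}u_l$ satisfies $|1-\varphi|\ge M/8t$.

With probability at least $1-h^2/t^2$, the next $h$ draws all fall below $j$. Given this, they are independent and uniform, and summing a geometric series shows that
$$\Big\langle\Big|\sum_{0\le r<h}u_{j+r}\Big|^2\Big\rangle\le h+\frac{4h}{|1-\varphi|}.$$
Cut the block into pieces of length $h$ and a shorter remainder. Given $\epsilon>0$, take $h/t$ small and then $M$ and $t$ large. The modulus of the sum of $u_l$ over the block then has mean at most $\epsilon t$. So, with conditional probability at least $1-\epsilon$, the block adds at least $t$ to $F(\zeta)$. Call this a success.

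Next fix an $\mathcal F_{t^2}$-measurable $\xi$ that satisfies the hypothesis of (23) with $M/2$ in place of $M$. Before each block, take the least $s$ with $F^s(\xi)\ge Mt/2$, and choose $\zeta=p\xi$ with $p\le2^s$ and $F(\zeta)\ge Mt/2$. If $s\ge1$, a success adds at least $t/160$ to $F^{s-1}(\xi)$. Thus at most $80M+1$ successes occur at each positive level $s$.

For small $\delta_0$, the positive levels use at most $L/4$ successes. Except with probability $2^L\epsilon^{L/2}$, there are at least $L/2$ successes in all. Each success at level zero adds $t$ to $F(\xi)$, so $F_{(t+L)^2}(\xi)\ge Lt/4$.

Finally, use (10) to choose $\Lambda'\ge1$, depending only on $\Lambda$, so that $N_{(t+L)^2}\le e^{\Lambda'L}N_{t^2}$ except with probability $e^{-\Lambda L}/2$. Apply the preceding argument on a grid of spacing $e^{-\Lambda'L}/N_{t^2}$. The grid has $O(e^{(\Lambda+\Lambda')L})$ points, so the union bound succeeds if $\epsilon$ was chosen small enough. By (22), moving to the nearest grid point changes the square roots of the $F$'s in (23) by at most $\sqrt{40t}$. This proves (23) for large $M$ and $L_0$.

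We use (23) in two ways. For $0<|\xi|\le1/2$, let $t(\xi)$ be the largest $t$ with $|\xi|x_{t^2}\le1/2$. Define the events

- $\mathcal A(t,L)$: every $\xi$ with $t(\xi)=t$ has $F_{(t+L)^2}(\xi)\ge Lt/8$;
- $\mathcal B(t)$: every $\xi$ with $F_{t^2}(\xi)\ge t^2/32$ has $F_{4t^2}(\xi)\ge(2t)^2/32$.

For any $\Lambda$ and a suitable $L_0$, we have, for $L_0\le L\le t$,
$$P(\mathcal A(t,L)\text{ fails}\,|\,\mathcal F_{(t-L)^2})\le e^{-\Lambda L},\qquad P(\mathcal B(t)\text{ fails})\le e^{-\Lambda t}.\tag{24}$$
We apply (23) with a larger $\Lambda$ and an integer $M$. For $\mathcal B$, take $L=t$ and $s=0$, and bound $N_{t^2}$ by (10).

For $\mathcal A$, take $s=\lfloor\delta_0L\rfloor$. The ratio $N_{(t+1)^2}/x_{(t-2M)^2}$ has conditional moments of every order bounded independently of $t$ and $L$. The probability that it exceeds $2^{s-1}$ thus decays faster than any exponential in $L$. Otherwise $2^{-s}\le|\xi|x_l\le1/2$ for all $(t-2M)^2\le l<t^2$, and $|\xi|N_{t^2}\le2^s$. Both hypotheses of (23) then hold.

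Frequencies with small $t(\xi)$ need a separate argument, and it will suffice to treat rational ones. For each fixed reduced fraction $p/d$ with $d\ge2$,
$$Q\big(F_{\lfloor n/2\rfloor}(p/d)\ge c_dn^{3/4}\big)\to1.\tag{25}$$
Changing a single $q_j$ changes $x_n$ by at most a factor two, because $x_{q_j}\le x_{j-1}$. So under $Q(\cdot\,|\mathcal F_{j-1})$ the law of $q_j$ is within a factor $\kappa=2^{|k|}$ of uniform.

Let $\iota_j$ indicate that $d\nmid x_j$, so that $\iota_0=1$. A change from $\iota_{j-1}$ to a different $\iota_j$ requires $\iota_{q_j}=1$, and this is sufficient when $\iota_{j-1}=0$. Hence
$$X_j=\frac{\iota_j-\iota_{j-1}}{\sum_{l<j}\iota_l}$$
has conditional mean at least $(\kappa^{-1}-2\kappa\iota_{j-1})/j$ and conditional variance at most $\kappa/j$. Summation by parts gives $|\sum X_j|\le1$ over any range. Sum over $n^{3/4}<j\le n/2$ and apply Chebyshev's inequality to the martingale part. With probability tending to one, $\sum\iota_{j-1}/j\ge c\ln n$ over this range, which implies (25).

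We are ready to prove (3). Let $\ln m=\beta'(k)\sqrt n$ and put
$$\mathfrak p=m^{-k-1}n^{-1/4}\langle x_n^k\rangle\ge e^{-C\sqrt n}.$$
It suffices to show that, uniformly in $m$,
$$\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \max_{m\le m'\le(1+\delta)m}\frac{|P_n(m)-P_n(m')|}{\mathfrak p}=0.\tag{26}$$
Averaging over $m'$ and using (19) and (2) then gives (3).

Fix large constants $\Lambda$ and $T\in\mathbb N$, and set $J=\lfloor\sqrt n\rfloor-T$ and $F=F_{J^2}$. Condition on $\mathcal H=\mathcal F_{J^2}\vee\mathcal G_{J^2}$, and write $\tilde P(m)=P(x_n=m|\mathcal H)$. By (6), $x_n$ is now a constant plus a sum of independent terms. Its characteristic function has modulus
$$\prod_{i\in S_{J^2},\,i\le n}|\varphi(\xi Z(i,n))|,\qquad\varphi(\xi)=J^{-2}\sum_{l<J^2}u_l,\qquad u_l=e^{2\pi\mathrm i\xi x_l}.$$

We discard three $\mathcal H$-measurable events, each of probability $o(\mathfrak p)$.

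- The product has fewer than $TJ$ factors. This requires at least $TJ$ internal intervals, whose expected number is bounded, so it has probability $e^{-cJ\ln J}$ at most.
- The $q_l$ with $l<J^2$ take fewer than $J^2/4$ distinct values. The mean number is $J^2/2$, so the bounded differences inequality gives probability at most $e^{-cn}$.
- One of $\mathcal A(t,t)$, $\mathcal B(t)$ fails for some $J/4<t\le J/2$, or $\mathcal A(t,J-t)$ fails for some $J/2\le t\le0.95J$. Here we use (24) with large $\Lambda$.

Write $\varphi=|\varphi|\alpha$ with $|\alpha|=1$. From $u_l=u_{l-1}u_{q_l}$ we get
$$|1-\alpha|\le|u_l-\alpha|+|u_{l-1}-\alpha|+|u_{q_l}-\alpha| .$$
Square this, sum over at least $J^2/4$ indices with distinct $q_l$, and use $\sum_l|u_l-\alpha|^2=2J^2(1-|\varphi|)$. The result is $|1-\alpha|^2\le72(1-|\varphi|)$, whence $|\varphi(\xi)|\le e^{-F(\xi)/37J^2}$.

Multiplication by the integer $Z(i,n)$ preserves Lebesgue measure on the circle. By Hölder's inequality, any product of at least $TJ/3$ of the factors therefore has integral at most
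$$I=\int_0^1e^{-TF(\xi)/111J}\,d\xi .$$
Split $x_n$ into two independent nonnegative parts, each containing at least $TJ/3$ terms. Both have point probabilities at most $I$. If $x_n\ge m$, one of them is at least $m/2$. Thus, for $m\le m'\le2m$,
$$\tilde P(m')\le2I\;1_{x_{J^2}\le2m}\;P(x_n\ge m/2\,|\,\mathcal H).\tag{27}$$

To bound $I$, let $t_0$ be the largest $t\le J/4$ such that $t\le L_0$ or one of $\mathcal A(t,t)$, $\mathcal B(t)$ fails. Put $U=x_{(t_0+1)^2}$. This variable is determined by time $n/2$, and $Q[U^2]$ is bounded by (10) and (24). For $0\le\ell\le J/20$, let $\chi_\ell$ indicate that $\ell<L_0$ or $\mathcal A(J-\ell,\ell)$ fails. Then
$$F(\xi)\ge J\ell/128\quad\text{if }t(\xi)=J-\ell>t_0,\text{ unless }\ell\le J/20\text{ and }\chi_\ell=1.\tag{28}$$
For $t=t(\xi)\ge J/2$ this follows from $\mathcal A(t,J-t)$. For smaller $t$, apply $\mathcal A(t,t),\mathcal B(2t),\mathcal B(4t),\dots$ to obtain $F(\xi)\ge J^2/128$.

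Estimate (28) concerns only $|\xi|\le1/2U$. Cover the circle by $2U$ arcs of length $1/2U$. If $\xi_0$ minimizes $F$ on an arc, subadditivity gives $F(\xi-\xi_0)\le4F(\xi)$ there. Since the set $\{t(\xi)\ge t\}$ has measure $1/x_{t^2}$, we conclude that
$$I\le2e^{-cTJ}+2U\sum_{0\le\ell\le J/20}\frac{e^{-cT\ell}+\chi_\ell}{x_{(J-\ell)^2}}.\tag{29}$$

We must average (27) without losing the factor $n^{-1/4}$. Introduce the measure
$$\nu[V]=n^{1/4}Q\big[V(m/x_n)^k;\ x_{J^2}\le2m,\ x_n\ge m/2\big],$$
restricted to the outcomes not discarded. By (27), an event $E\in\mathcal H$ contributes at most $2\mathfrak p\,\nu[mI;E]$ to $P_n(m')$.

Let $\ell\le J/20$ and $b=(J-2\ell-2)^2$. If $V_0\ge0$ is determined by time $n/2$ and $V\ge0$, then
$$\nu[V_0V]\le C_Te^{C\ell}\,Q[V_0]\,\sup Q[V^2|\mathcal F_b]^{1/2},\tag{30}$$
where the constant in the exponent is independent of $T$ and $\Lambda$. Indeed, put $Y=2\max(1,x_n/N_b)\max(1,N_b/x_{b^+})$. On the event defining $\nu$,
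$$(m/x_n)^k\le Y^{|k|+1}e^{-|\ln(N_b/m)|}.$$
Apply the Cauchy–Schwarz inequality and (10) conditionally on $\mathcal F_b$, and then the second bound in (20). This gives (30).

Now insert (29) into (30), using $m\le2x_n$, (10) and (24). For large $T$ and $\Lambda$, the $L^2(\nu)$ norms of the terms of $mI$ decay geometrically in $\ell$. Hence $\nu[(mI)^2]$ is bounded. Events of $\nu$-measure $O(\epsilon)$ therefore contribute only $O(\sqrt\epsilon\,\mathfrak p)$ to $P_n(m')$.

By (30), we may choose $R$ so that the following hold outside $\nu$-measure $\epsilon$. The variables $U$, $mI$ and $m/x_{J^2}$ are at most $R$. We have $\chi_\ell=0$ for all $\ell\ge R$. The last $\lceil J/R\rceil$ draws all fall below $J^2$, so each supplies a factor $|\varphi(\xi)|$ with $Z=1$.

Next fix a large $u$ and an integer $\ell_1>\max(R,512R^2u)$. By (30) and (25), outside a further $\nu$-measure $\epsilon+o(1)$, we have $N_{J^2}\le R'x_{(J-\ell_1)^2}$ for a constant $R'$, and $F(p/d)\ge c_Rn^{3/4}$ for every noninteger fraction with $d\le2R$.

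On the remaining event, suppose that $|\xi|\le1/2$ and $F(\xi)<uJ$. Dirichlet's approximation theorem gives $d\xi=p+\zeta$ with $1\le d\le2U$ and $|\zeta|\le1/2U$. By subadditivity, $F(\zeta)<4R^2uJ$. Then (28) forces
$$|\zeta|\le1/x_{(J-\ell_1)^2}\le R'/N_{J^2}.$$
By (22) and subadditivity, $F(p/d)=O(J)$, so $p/d$ is an integer. Therefore $|\xi|\le RR'/m$.

Fourier inversion, split at $|\xi|=RR'/m$, now gives
$$m\,|\tilde P(m)-\tilde P(m')|\le2\pi\delta(RR')^2+2R\,e^{-u/37R}.$$
Only outcomes with $m/R\le x_{J^2}\le2m$ contribute here. By (20) with horizon $J^2$ and by (2), these have probability at most $C_R\,m\mathfrak p$. Altogether,
$$\frac{|P_n(m)-P_n(m')|}{\mathfrak p}\le C\sqrt\epsilon+C_R\big[\delta R'^2+e^{-u/37R}\big]+o(1).$$
Let $n\to\infty$, then $\delta\to0$, then $u\to\infty$, and finally $\epsilon\to0$. This proves (26), and with it (3).

Finally we derive (5). The sequence is strictly increasing, so the required probability is $\sum_nP_n(m)$. For $n\le\epsilon\ln^2m$ use $P_n(m)\le m^{-2}\langle x_n^2\rangle$. For $n\ge\epsilon^{-1}\ln^2m$ use $P_n(m)\le m\langle x_n^{-1}\rangle$ and $\beta(-1)<0$. For small $\epsilon$, both ranges contribute $o(1/m)$.

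In between, (3) applies and gives $P_n(m)\le Cm^{-1}n^{-1/4}e^{-ck^2\sqrt n}$. The sum is thus dominated by the Gaussian peak (4) around $s=\sqrt n=\ln m/\gamma$. With $dn=2s\,ds$, integration over this peak gives $2\ln m/(\gamma^2m)$.

To summarize, one analytic, strictly convex function $\beta(k)$ governs the growth of the sequence (1). Together with $A(k)$ and $\theta(k)$, it determines every real moment, the probability of every integer on the scale $\ln m\asymp\sqrt n$, and the chance that a given integer is ever visited. The log-normal law is the quadratic approximation to $\beta$ near $k=0$. It cannot describe the whole range, because $\beta'$ stays positive.

Two problems remain. We have no closed form for $\gamma$, for which the numerical estimate of [3] is $1.889$. Also, (3) does not reach the scale $\ln m\asymp n$, where the gaps found in [3] show that the arithmetic of $m$ does matter. It would be interesting to locate the scale at which this dependence first appears.

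---

[1] D. Viswanath, Math. Comp. **69**, 1131 (2000).

[2] M. Kac, Adv. Appl. Math. **10**, 270 (1989).

[3] E. Ben-Naim and P. L. Krapivsky, *Growth and structure of stochastic sequences*, arXiv:cond-mat/0208072.

[4] I. Krasikov, G. J. Rodgers, and C. E. Tripp, J. Phys. A **37**, 2365 (2004).

[5] P. L. Krapivsky, J. M. Luck, and K. Mallick, *On stochastic differential equations with random delay*, arXiv:1108.1298.

[6] G. Bonner, *On the moments of the Ulam-Kac adder*, arXiv:2303.03606.

[7] D. Buraczewski and S. Mentemeier, arXiv:1405.6505; H. Xiao, I. Grama, and Q. Liu, arXiv:1907.02456.

[8] D. Dolgopyat and O. Sarig, arXiv:2109.05560; Y. Hafouta, arXiv:2608.02897.

[9] M. Hairer and J. C. Mattingly, Ann. Probab. **36**, 2050 (2008).

[10] C. Stone, Ann. Math. Statist. **36**, 546 (1965).

[11] G. Halász, Period. Math. Hungar. **8**, 197 (1977).
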